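\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\ini}{in}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}

\title{Degree bounds for reverse lexicographic Gr\"obner bases\\ in arbitrary coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a submodule of a free module $F$ of rank $m$ over $\K[x_1,\dots,x_n]$, generated in degrees at most $D$, with $\dim F/M=r$. The bounds of Dub\'e, Mayr--Ritscher and Liang for the degree of a Gr\"obner basis of $M$ have an exponent of order $2^r$. We prove that for the degree reverse lexicographic order the base $2$ can be lowered to the real root $\lambda=1.839\ldots$ of $\lambda^3=\lambda^2+\lambda+1$. This holds over every field and with no change of coordinates. For graded $M$ the bound is $[300n^3((Dm)^{n-r}m+D)]^{\lambda^r}$, and there is a similar bound for non-graded $M$. For the regularity of the homogenization of $M$, the base can be lowered further to the golden ratio.
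\end{abstract}

\section{Introduction}

The cost of computing a Gr\"obner basis is governed by the degrees of its elements. Let $I\subseteq S=\K[x_1,\dots,x_n]$ be an ideal generated in degrees at most $d$. Doubly exponential bounds for these degrees go back to Giusti \cite{giusti} and M\"oller and Mora \cite{MoM}. Dub\'e \cite{dube} obtained $2(d^2/2+d)^{2^{n-1}}$ over every field and for every monomial order. Mayr and Ritscher \cite{MR} replaced the number of variables in the second exponent by the dimension, and Hashemi, Parnian and Seiler \cite{HPS} sharpened Dub\'e's analysis. Examples of Mayr and Meyer \cite{MM} show that doubly exponential growth occurs, and those of Yap \cite{yap} have degree $d^{2^{(1/2-o(1))n}}$.

Liang extended the upper bounds to modules. Throughout, $F$ is a free $S$-module with basis $e_1,\dots,e_m$ of non-negative degrees, $l=\max_j\deg(e_j)$, and $D\geq\max\{l,1\}$. We write $\deg(G)$ for the largest degree of an element of $G$.

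\begin{theorem}[{\cite[Theorems 37 and 41]{liang}}]
Let $M\subsetneq F$ be generated in degrees at most $D$, with $\dim F/M=r$, and let $G$ be its reduced Gr\"obner basis for some monomial order. Then
\[
\deg(G)\leq 2\left[\tfrac12\big((Dm)^{(n-r)^2}m+D\big)\right]^{2^{r}}.
\]
If $M$ is graded and $r\geq1$, then $\deg(G)\leq 2\left[\tfrac12\big((Dm)^{n-r}m+D\big)\right]^{2^{r-1}}$.
\end{theorem}

In all of these upper bounds, each additional dimension squares the degree. Lazard \cite{lazard} showed that the base $2$ can be lowered to $\sqrt3$ for syzygies and ideal membership. We know of no published improvement of the base for Gr\"obner bases of arbitrary input.

The case of most interest is the degree reverse lexicographic order, which is the usual choice in computations. For a homogeneous ideal in \emph{generic} coordinates, its Gr\"obner basis is controlled by the regularity \cite{BS}; see \cite{CS,HS} for the resulting bounds. In the given coordinates this control is lost. The classical example $(x_3^d,\ x_3x_2^{d-1}-x_1^d)$ has regularity $2d-1$, but $x_1^{d^2}$ is a minimal generator of its initial ideal when $x_1$ is the smallest variable. For non-graded input the same problem arises even after a generic change of coordinates, because the homogenizing variable is not generic.

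We show that the base $2$ is not optimal for this order, in any coordinates. Let
\[
\lambda=1.8392\ldots\ \text{ be the real root of }\ \lambda^3=\lambda^2+\lambda+1,\qquad \varphi=\tfrac{1+\sqrt5}{2}.
\]

\medskip\noindent\textbf{Theorem \ref{graded}.} \emph{Let $M\subsetneq F$ be a graded submodule generated in degrees at most $D$, with $\dim F/M\leq r\leq n$. Its reduced Gr\"obner basis $G$ for the degree reverse lexicographic order satisfies}
\[
\deg(G)\leq\left[300n^3\big((Dm)^{n-r}m+D\big)\right]^{\lambda^{r}}.
\]

\noindent\textbf{Theorem \ref{nongraded}.} \emph{Let $M\subsetneq F$ be any submodule generated in degrees at most $D$. Let $r=\dim F/M$ or $r=n$, and put $q=300(n+1)^3\big((Dm)^{(n-r)^2}m+D\big)$. The reduced Gr\"obner basis $G$ of $M$ for the degree reverse lexicographic order and the homogenization $M^h$ satisfy}
\[
\deg(G)\leq q^{\lambda^{r+1}},\qquad \reg(M^h)\leq q^{\varphi^{r+1}}.
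\]

For ideals this replaces Dub\'e's $d^{O(2^n)}$ by $d^{O(1.84^n)}$ when $d\geq2$. We do not claim that $\lambda$ is optimal, and the argument does not apply to other monomial orders.

We now outline the proof, which does not use cone decompositions. In Section 3 we describe the initial module through the \emph{layers} of $N=F/M$. These are the modules $x_1^jN/x_1^{j+1}N$, their analogues with respect to $x_2$, and so on. The task is to bound the exponent of the $x_{i+1}$-torsion of the $i$-fold layers, and we do this by induction on generic linear sections of $N$. Section 4 studies modules over generic polynomial subrings. It uses Cramer's rule as Hermann \cite{hermann} did, together with Lazard's idea of treating two variables at once.

The difficulty is that layers are defined by monomials of very large degree, and applying Section 4 directly to such relations loses all the gain. Three arguments control these monomials. In Section 5 we show that large exponents may be truncated when bounding ranks. In Section 6 we show that the multiplicity of a \emph{single} layer is bounded in terms of exponents from one step earlier in the induction. In Section 7 we use the fact that a nilpotent operator has few long Jordan blocks to find Cramer denominators of small degree. Section 8 solves the resulting recursion, and Section 9 treats the non-graded case.

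\section{Preliminaries}

\subsection{Notation}

Our reference for Gr\"obner bases and regularity is \cite{eisenbud}. We number the variables so that $x_1$ is the smallest. Thus in the \emph{degree reverse lexicographic order}, $x^ae_i\succ x^be_j$ if $x^ae_i$ has larger degree, or the degrees agree and $a<_{\rm lex}b$, or the degrees agree, $a=b$ and $i<j$. Extending the field changes neither initial modules nor regularity, so we assume that $\K$ is infinite.

Until Section 9, all modules are graded, $M\subsetneq F$ is generated in degrees at most $D$, and $N=F/M$. Let $\fm=(x_1,\dots,x_n)$. We write $\Gamma(V)$ for the largest submodule of $V$ of dimension at most $1$. The \emph{multiplicity} of a module of dimension at most $1$ is the eventual value of its Hilbert function. The \emph{$x$-torsion} of $V$ is $(0:_Vx^\infty)$.

\subsection{Generic linear forms}

Let $y_i=\sum_jt_{ij}x_j$ for $1\leq i\leq n$, where the $t_{ij}$ are indeterminates. We extend scalars to the algebraic closure $k$ of $\K(t_{ij})$ without changing notation. For $0\leq c\leq n$ put
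\[
P_c=k[y_{c+1},\dots,y_n],\qquad S_c=S/(y_{c+1},\dots,y_n),\qquad N_c=N\otimes_SS_c .
\]
The $y_i$ are only a tool, and the monomial order always refers to the $x_i$. Let $E$ be a finitely generated $S$-module defined over $\K$. Genericity is used in two ways.
\begin{itemize}
\item[(G1)] The ring $P_c$ and the $P_c$-module $E$ are defined over the field of definition of the span of $y_{c+1},\dots,y_n$. Over that field, $y_{c+1},\dots,y_n$ are generic coordinates of $P_c$.
\item[(G2)] The $S_c$-module $E\otimes S_c$, and every module constructed from it by means of the $x_i$, is defined over the field generated by the coefficients of $y_{c+1},\dots,y_n$. Over the algebraic closure of that field, $y_1,\dots,y_c$ are generic linear forms.
\end{itemize}
By (G2), multiplication by $y_c$ on $E\otimes S_c$ has a kernel of finite length for all $c\geq1$. Hence $\Tor_1^S(E,S_c)=\Tor_1^{P_c}(E,k)$ has finite length.

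Whenever $c\leq n-2$ is fixed, we write
\[
u=y_{c+1},\qquad v=y_{c+2},\qquad \bar P=k[u,v].
\]
Let $V$ be an $S_{c+2}$-module as in (G2). Its submodules of dimension at most $2$ are finite over $\bar P$, and its torsion submodule over $\bar P$ is $\Gamma(V)$.

\subsection{Hilbert series}\label{hilb}

For a finitely generated $\bar P$-module $X$ with Hilbert series $\HS_X(t)$, put
\[
h_X=(1-t)^2\HS_X(t),\qquad \rk X=h_X(1),\qquad \chi(X)=-h_X'(1).
\]
Both numbers are additive in exact sequences, $\rk X$ is the rank of $X$, and
\begin{equation}\label{shift}
\chi(X)=\chi(X(-j))+j\rk X .
\end{equation}
If $\dim X\leq1$, then $\chi(X)\geq0$ is the multiplicity of $X$. If $X$ is contained in a free module with a basis in non-negative degrees, then $\chi(X)\leq0$. Indeed, $X$ projects injectively into a free summand of the same rank.

\subsection{Regular sequences}

We take from \cite{liang} the following consequences of the degree bound for the zeroth Fitting ideal.

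\begin{lemma}[{\cite[Lemmas 7, 8 and 39]{liang}}]\label{fitting}
Let $M\subsetneq F$ be generated in degrees at most $D$, with $\dim F/M=r$.
\begin{enumerate}
\item[(a)] If $M$ is graded, then $M:_SF$ contains a homogeneous regular sequence of length $n-r$ with degrees at most $Dm$.
\item[(b)] In general, $M:_SF$ contains $n-r$ polynomials of degree at most $(Dm)^{n-r}$ whose homogenizations form a regular sequence.
\end{enumerate}
\end{lemma}

\section{Layers}

Fix $p$ with $1\leq p\leq n$. We shall take $p=n$ for Gr\"obner bases and $p=1$ for homogenizations. An \emph{index} is a sequence $a=(a_1,\dots,a_i)$ of non-negative integers of length $0\leq i\leq p$, and $|a|$ is the sum of its entries.

\begin{definition}
Define quotients $L_a^c$ and $U_a^c$ of $N_c$ as follows. Put $L^c_\emptyset=N_c$. If $a$ has length $i<p$, put
\[
U^c_{(a,j)}=L^c_a/(0:x_{i+1}^j),\qquad L^c_{(a,j)}=U^c_{(a,j)}/x_{i+1}U^c_{(a,j)} .
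\]
The $L_a^c$ are the \emph{layers} of $N_c$. We omit the superscript when $c=n$.
\end{definition}

Note that $U^c_{(a,j)}(-j)\cong x_{i+1}^jL_a^c$. If $b\leq a$ entrywise, then $U_a^c$ is a quotient of $U_b^c$ and $L_a^c$ is a quotient of $L_b^c$.

For $a$ of length $i\geq1$, put $a^+=(a_1,\dots,a_{i-1},a_i+1)$. Let $\fa_a$ be the ideal spanned by the monomials whose first $i$ exponents are lexicographically at least $a$. It is generated in degrees at most $|a|+1$. Put
\[
E_a=N/\fa_aN,\qquad E_a^c=E_a\otimes S_c .
\]
We also set $E_\emptyset=0$, $E_{\emptyset^+}=N$ and $|\emptyset^+|=0$, and count $N$ among the modules $E_a$. With $\fa_{\emptyset^+}=0$ we have $\fa_{(a,j)}=\fa_{a^+}+(x^ax_{i+1}^j)$. Induction on the length therefore gives exact sequences
\begin{gather}
0\to U^c_{(a,j)}(-|a|-j)\to E^c_{a^+}\to E^c_{(a,j)}\to0,\label{seqU}\\
0\to L^c_a(-|a|)\to E^c_{a^+}\to E^c_a\to0.\label{seqL}
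\end{gather}

\begin{definition}
Let $\tau_c$ be the least $e\geq1$ such that $x_{i+1}^e$ kills the $x_{i+1}$-torsion of $L_a^c$ for every index $a$ of every length $i<p$.
\end{definition}

We write $\min(a,e)$ for the index with entries $\min(a_i,e)$.

\begin{lemma}\label{trunc}
Let $c\leq c'\leq n$.
\begin{enumerate}
\item[(a)] If $V$ is one of $E_a,U_a,L_a$, then $(1-t)^{c'-c}\HS_{V^{c'}}-\HS_{V^c}$ is a Laurent polynomial.
\item[(b)] If $\min(a,\tau_c)\leq b\leq a$, then $U_b^c=U_a^c$ and $L_b^c=L_a^c$. The kernels of $U_b^{c'}\to U_a^{c'}$ and $L_b^{c'}\to L_a^{c'}$ have dimension at most $c'-c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $E_a$, part (a) holds because each $y_j$ has a kernel of finite length on $E_a^j$. The other cases follow from \eqref{seqU} and \eqref{seqL}. The equalities in (b) follow from the definition of $\tau_c$ by induction on the length. By (a), the Hilbert series of the kernels then have a pole of order at most $c'-c$ at $t=1$.
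\end{proof}

\begin{lemma}\label{gb}
If $p=n$, the reduced Gr\"obner basis $G$ of $M$ for the degree reverse lexicographic order satisfies $\deg(G)\leq n\tau_n+l$.
\end{lemma}

\begin{proof}
Let $a$ have length $n$. By \eqref{seqL}, $L_a=(F/\fm F)/V_a$, where $V_a$ consists of the coefficient vectors of $x^a$ in the elements of $M\cap\fa_aF$. By the definition of the order, $x^ae_j\in\ini(M)$ if and only if $e_j$ is the initial monomial of a homogeneous element of $V_a$. Lemma \ref{trunc} gives $V_a=V_{\min(a,\tau_n)}$. So every minimal generator of $\ini(M)$ has all its exponents at most $\tau_n$.
\end{proof}

\section{Presentations over generic subrings}\label{secpres}

Let $E$ be one of the modules $E_a$. As a $P_c$-module it need not be finitely generated, but it has a minimal graded free presentation
\[
G_1\xrightarrow{\ A\ }G_0\to E\to0 .
\]
Here $G_1$ has finite rank, because $\Tor_1^{P_c}(E,k)$ has finite length. So only finitely many entries of $A$ are nonzero.

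\begin{definition}
Let $\rho_c(E)$ be the rank of $A$. Let $\delta_c(E)$ be the largest degree in which $\Tor_1^S(E,S_c)$ is nonzero, or $0$ if there is none. It is the largest degree of a column of $A$.
\end{definition}

\begin{lemma}\label{one}
For $c<n$ we have $\rho_c(E)=\dim_k\Tor_1^{S_{c+1}}(E\otimes S_{c+1},S_c)$. Moreover $H^0_\fm(E\otimes S_{c+1})$ vanishes in degrees at least $\delta_c(E)$.
\end{lemma}

\begin{proof}
Setting $y_{c+2}=\dots=y_n=0$ in $A$ gives a presentation of $E\otimes S_{c+1}$ over $k[y_{c+1}]$. Its entries lie in $(y_{c+1})$, and its rank is $\rho_c(E)$ by (G1). So $E\otimes S_{c+1}$ is the sum of a free module and $\rho_c(E)$ nonzero cyclic torsion modules, whose relations have degree at most $\delta_c(E)$.
\end{proof}

For the rest of this section let $c\leq n-2$, $\rho=\rho_c(E)$ and $\delta=\delta_c(E)$. Choose $\rho$ linearly independent rows of $A$. For a set $I$ of $\rho$ columns, let $\omega_I$ be the minor on these rows and columns, divided by the greatest common divisor of all such minors. If $\rho=0$, we take $\omega_\emptyset=1$. For $\omega_I\neq0$ we have $\deg\omega_I\leq\rho\delta$, and $\deg\omega_I$ differs from the sum of the degrees of the columns in $I$ by a constant independent of $I$.

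Let $\bar A\colon\bar G_1\to\bar G_0$ be obtained by setting $y_{c+3}=\dots=y_n=0$. It presents $E\otimes S_{c+2}$ over $\bar P$, and we call its image $R$. By (G1), nonzero minors of $A$ stay nonzero in $\bar P$, and even after setting $v=0$. The common zeros of the $\omega_I$ have codimension at least $2$, so they miss a generic line. Thus the images $\bar\omega_I\in\bar P$ have no common factor.

We shall use the following elementary fact. Forms of degree at most $b\geq1$ in $\bar P$ with no common factor generate an ideal containing two coprime forms of degree $b$, and hence containing $(u,v)^{2b-1}$.

\begin{lemma}\label{two}
The following hold.
\begin{enumerate}
\item[(a)] $\rho_{c+1}(E)=\min\{\deg\omega_I:\omega_I\neq0\}\leq\rho\delta$.
\item[(b)] $\Tor_1^S(E,S_{c+2})$ is killed by every $\bar\omega_I$, and is generated over $\bar P$ in degrees at most $\delta+\rho_{c+1}(E)$.
\item[(c)] $\delta_{c+1}(E)\leq\delta+\rho_{c+1}(E)$ and $\delta_{c+2}(E)\leq\delta+3\rho\delta$.
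\end{enumerate}
\end{lemma}

\begin{proof}
The module $\ker\bar A$ is free over $\bar P$. Let $Z$ be the matrix of a homogeneous basis. Its maximal minors are proportional to the complementary $\pm\bar\omega_I$. They have no common factor, since $R$ is torsion-free. So they equal the $\pm\bar\omega_I$ up to one scalar.

Put $A_0=\bar A|_{v=0}$. By Lemma \ref{one}, $\rho_{c+1}(E)$ is the colength of the image of $Z|_{v=0}$ in $\ker A_0$. This is the degree of the greatest common divisor of the maximal minors of $Z|_{v=0}$. The nonzero ones are scalar multiples of the $u^{\deg\omega_I}$, which proves (a).

Expand a nonzero maximal minor of $Z$ of least degree. We see that each column of $Z$ has a nonzero entry of degree at most $\rho_{c+1}(E)$. So $\ker\bar A$ is generated in degrees at most $\delta+\rho_{c+1}(E)$. Now $\Tor_1^S(E,S_{c+2})$ is the quotient of $\ker\bar A$ by the image of $\ker A$.

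Let $\omega_I\neq0$. For each $j\notin I$, Cramer's rule gives $z_j\in\ker A$ supported on $I\cup\{j\}$ with $j$th entry $\omega_I$. For $w\in\ker\bar A$, the vector $\bar\omega_Iw-\sum_{j\notin I}w_j\bar z_j$ lies in $\ker\bar A$ and is supported on $I$. It is therefore zero, which proves (b).

The same argument shows that $u^{\rho_{c+1}(E)}$ kills $\Tor_1^S(E,S_{c+1})$. This module is a quotient of $\ker A_0$, which is a direct summand of the source of $A_0$ and so is generated in degrees at most $\delta$. This gives the first bound in (c). The second follows from (a), (b) and the fact stated before the lemma.
\end{proof}

The estimate $\deg\omega_I\leq\rho\delta$ is too weak when the columns have very different degrees. The next lemma replaces it. For $t\geq0$ let $R_{\leq t}$ be the submodule of $R$ generated in degrees at most $t$. For a nonzero linear form $\pi\in\bar P$, let $\nu_t(\pi)$ be the minimal number of generators of the torsion submodule of $(R/R_{\leq t})_{(\pi)}$ over the discrete valuation ring $\bar P_{(\pi)}$. Then $\nu_t(\pi)\leq\rho$, and $\nu_t(\pi)=0$ for $t\geq\delta$.

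\begin{lemma}\label{greedy}
For every $\pi$ there is an $I$ with $\pi\nmid\bar\omega_I$ and
$\deg\omega_I\leq\rho_{c+1}(E)+\sum_{t\geq0}\nu_t(\pi)$.
\end{lemma}

\begin{proof}
The module $R_{(\pi)}$ is free of rank $\rho$. Choose columns of $\bar A$ greedily, in order of increasing degree, to form a basis $I$ of $R_{(\pi)}/\pi R_{(\pi)}$. They form a basis of $R_{(\pi)}$. So $\bar\omega_I$ divides every $\bar\omega_J$ in $\bar P_{(\pi)}$, and hence $\pi\nmid\bar\omega_I$.

By the theory of elementary divisors, $I$ has exactly $\rk R_{\leq t}-\nu_t(\pi)$ columns of degree at most $t$. A set $J$ with $\omega_J\neq0$ has at most $\rk R_{\leq t}$ such columns. Summing over $t$ gives $\deg\omega_I-\deg\omega_J\leq\sum_t\nu_t(\pi)$. Now apply Lemma \ref{two}(a).
\end{proof}

\section{Bounding the torsion exponents and the ranks}

Besides $\tau_c$, the induction involves three more numbers.

\begin{definition}
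Let $\Delta_c$, $\rho_c$ and $\mu_c$ be the least positive integers with the following properties, the last two being defined for $c<n$.
\begin{itemize}
\item $\delta_c(E_a)\leq|a|+\Delta_c$ for all the modules $E_a$.
\item $\rho_c(E_a)\leq\rho_c$ for all the modules $E_a$.
\item $\Gamma(L_a^{c+1})$ has multiplicity at most $\mu_c$ for all $a$ of length less than $p$.
\end{itemize}
\end{definition}

Any of the four numbers may be infinite a priori. Each inequality below shows that its left side is finite when its right side is.

Lemma \ref{one} and \eqref{seqL} show that $H^0_\fm(L_a^{c+1})$ lives in degrees $0,\dots,\Delta_c$. Since $U^{c+1}_{(a,j)}(-j)\subseteq L_a^{c+1}$, we obtain for every nonempty index $b$:
\begin{equation}\label{Ufacts}
H^0_\fm(U_b^{c+1})\text{ lives in degrees }0,\dots,\Delta_c,\qquad \Gamma(U_b^{c+1})\text{ has multiplicity at most }\mu_c .
\end{equation}

\begin{proposition}\label{tau}
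For $c<n$ we have $\tau_{c+1}\leq\tau_c+\mu_c+\Delta_c$.
\end{proposition}

\begin{proof}
Let $a$ have length $i<p$, put $x=x_{i+1}$, and let $T$ be the $x$-torsion of $U^{c+1}_{(a,\tau_c)}$. Then $\dim T\leq1$ by Lemma \ref{trunc}. By \eqref{Ufacts}, $x^{\mu_c}T$ has finite length and lives in degrees $1,\dots,\Delta_c$. So $x^{\mu_c+\Delta_c}T=0$.
\end{proof}

Forming $U_a$ does not commute with passing to a linear section. We measure the difference by
\[
Q_a^{c',c}=\ker\big(U_a^{c'}\otimes S_c\to U_a^c\big)\qquad(c\leq c').
\]
Tensoring \eqref{seqU} for $c'$ with $S_c$, and comparing with \eqref{seqU} for $c$, gives an exact sequence
\begin{equation}\label{seqQ}
\Tor_1^{S_{c'}}(E^{c'}_{a^+},S_c)\to\Tor_1^{S_{c'}}(E^{c'}_{(a,j)},S_c)\to Q^{c',c}_{(a,j)}(-|a|-j)\to0 .
\end{equation}
Iterating it proves the following.

\begin{lemma}\label{filt}
The module $\Tor_1^{S_{c'}}(E_a^{c'},S_c)$ has a filtration with at most $n+1$ factors. One factor is a quotient of $\Tor_1^{S_{c'}}(N_{c'},S_c)$. Each other factor is a quotient of some $Q_b^{c',c}(-|b|)$ with $|b|\leq|a|+1$.
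\end{lemma}

\begin{proposition}\label{rho}
For $c\leq n-2$ we have
\[
\rho_{c+1}\leq2n^2\rho_c(\Delta_c+\tau_{c+1}),\qquad \Delta_{c+1}\leq\Delta_c+\rho_{c+1}.
\]
\end{proposition}

\begin{proof}
Write $Q_b=Q_b^{c+2,c+1}$ and $b'=\min(b,\tau_{c+1})$. The map $U_{b'}^{c+2}\to U_b^{c+2}$ is onto and $U_{b'}^{c+1}=U_b^{c+1}$. Hence $Q_{b'}\to Q_b$ is onto. By \eqref{seqQ} and Lemmas \ref{one} and \ref{two}(a),
\[
\dim_kQ_b\leq\dim_kQ_{b'}\leq\rho_{c+1}(E_{b'})\leq\rho_c(\Delta_c+n\tau_{c+1}).
\]
The same bound holds for $\rho_{c+1}(N)$, so Lemma \ref{filt} gives the first inequality. The second follows from Lemma \ref{two}(c).
\end{proof}

\section{Bounding the multiplicities of layers}

The point of the next bound is that it involves $\tau_c$ and not $\tau_{c+1}$.

\begin{proposition}\label{mu}
For $c\leq n-2$ we have $\mu_{c+1}\leq10n^2(\rho_c+\mu_c)(\Delta_c+\tau_c)$.
\end{proposition}

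In this section put $e=\tau_c$ and $B=(\rho_c+\mu_c)(\Delta_c+2ne)$.

\begin{lemma}\label{rank}
If $a$ has length less than $p$, every submodule of $L_a^{c+2}$ of dimension at most $2$ has rank at most $\mu_c$ over $\bar P$.
\end{lemma}

\begin{proof}
Let $X$ be the largest such submodule. By (G2), $v$ is a non-zerodivisor on $L_a^{c+2}/X$, and $X/vX$ has dimension at most $1$ and multiplicity $\rk X$. So $X/vX$ embeds in $L_a^{c+2}/vL_a^{c+2}$. By \eqref{seqL}, the latter maps to $L_a^{c+1}$ with a kernel of finite length.
\end{proof}

The layers may have large dimension, so we extend the notation of Section \ref{hilb}. Let $V$ be one of $E_a,U_a,L_a$, or a shift of the kernel of a natural surjection between two of the $E_a$. Let $V^{c'}$ be the same construction applied to $N_{c'}$. Put
\[
h_V=(1-t)^2\HS_{V^{c+2}}-\HS_{V^c},\qquad\rk V=h_V(1),\qquad\chi(V)=-h_V'(1).
\]
By Lemma \ref{trunc}, $h_V$ is a Laurent polynomial, and \eqref{shift} remains valid.

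Let $E$ be one of the $E_a$. In the notation of Section \ref{secpres}, $(1-t)^2\HS_{\bar G_0}=\HS_{E^c}$, so $h_E=-h_R$. The module $R$ contains a free submodule of the same rank generated in degrees at most $\delta_c(E)$. Therefore
\begin{equation}\label{chiE}
\rk E=-\rho_c(E),\qquad\chi(E)\leq\rho_c(E)\delta_c(E).
\end{equation}
If $X\subseteq E^{c+2}$ has dimension at most $2$ and $X'$ is its preimage in $\bar G_0$, then
\begin{equation}\label{sub}
\chi(X)=\chi(X')-\chi(R)\leq\chi(E).
\end{equation}

\begin{lemma}\label{key}
Let $E'\to E''$ be a natural surjection between two of the $E_a$ whose indices have entries at most $e+1$. Let $V(-s)$ be its kernel, where $0\leq s\leq ne$. If $X\subseteq V^{c+2}$ has dimension at most $2$ and rank at most $\mu_c$, then
\[
\rk V-\rk X\leq\rho_c,\qquad\chi(V)-\chi(X)\geq-2B .
\]
\end{lemma}

\begin{proof}
By \eqref{chiE}, $|\rk V|\leq\rho_c$ and $\chi(E'')\leq B$. By \eqref{shift} and \eqref{sub},
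\[
\chi(V)-\chi(X)=\chi(E')-\chi(X(-s))-\chi(E'')+s(\rk V-\rk X)\geq-B-s(\rho_c+\mu_c).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{mu}]
Let $a$ have length $i<p$, and put $a'=\min(a,e)$ and $x=x_{i+1}$. We have $L^c_{a'}=L^c_a$, and the kernel $X_a$ of $L_{a'}^{c+2}\to L_a^{c+2}$ has dimension at most $2$. So $h_{L_a}=h_{L_{a'}}-h_{X_a}$. Applying Lemmas \ref{rank} and \ref{key} to preimages in $L_{a'}^{c+2}$, we get
\begin{equation}\label{subL}
\chi(W)\leq\chi(L_a)+2B\qquad\text{for all }W\subseteq L_a^{c+2}\text{ with }\dim W\leq2 .
\end{equation}
We claim that if $i+1<p$, then
\begin{equation}\label{step}
\chi(L_{(a,j)})\leq\chi(L_a)+5B\qquad\text{for all }j\geq0 .
\end{equation}
This suffices. Since $\chi(N)\leq B$, the claim gives $\chi(L_a)\leq(5n-4)B$ for all $a$ of length less than $p$. Taking $W=\Gamma(L_a^{c+2})$ in \eqref{subL} then gives $\mu_{c+1}\leq5nB$.

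\emph{Case $j<e$.} We have
\[
\chi(L_{(a,j)}(-j))=\chi(L_a)-\chi(x^{j+1}L_a)-\chi(L_a/x^jL_a).
\]
Compare $x^{j+1}L_a$ and $L_a/x^jL_a$ with the same constructions for $a'$. They agree on $N_c$. On $N_{c+2}$ they are quotients by a submodule and by an image of $X_a$, respectively. By Lemma \ref{key}, both have $\chi\geq-2B$. Comparing with $L_{(a',j)}$, the same lemma gives $\rk L_{(a,j)}\leq\rho_c$. Now \eqref{step} follows from \eqref{shift}, since $j\rho_c\leq B$.

\emph{Case $j\geq e$.} Put $U=U_{(a,j)}$. The element $x$ is a non-zerodivisor on $U^c$. The module $W_j=(0:_{U^{c+2}}x)$ is the kernel of $U^{c+2}_{(a,j)}\to U^{c+2}_{(a,j+1)}$, so it has dimension at most $2$. Hence
\[
h_{L_{(a,j)}}=(1-t)h_U+t\,h_{W_j},\qquad\chi(L_{(a,j)})=\rk U-\rk W_j+\chi(W_j).
\]
Comparing $U$ with $U_{(a',e)}$, Lemma \ref{key} gives $\rk U\leq\rho_c$. Since $W_j(-j)$ embeds in $L_a^{c+2}$, \eqref{subL} and \eqref{shift} give
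\[
\chi(W_j)\leq\chi(L_a)+2B+j\rk W_j .
\]

It remains to bound $j\rk W_j$. The kernel of $U^{c+2}_{(a,e)}\to U^{c+2}_{(a,j+1)}$ embeds in a shift of $L_a^{c+2}$, so it has rank at most $\mu_c$. It is filtered with factors $W_e,\dots,W_j$. Multiplication by $x$ embeds each factor in a shift of the preceding one. Thus $(j-e+1)\rk W_j\leq\mu_c$. As $j\leq e(j-e+1)$, we get $j\rk W_j\leq e\mu_c$. Finally $\rho_c+e\mu_c\leq B$, which proves \eqref{step}.
\end{proof}

\section{Bounding the degrees of relations}

\begin{proposition}\label{Delta}
For $c\leq n-2$ we have
\[
\Delta_{c+2}\leq2\Delta_{c+1}+3\rho_{c+1}+6n\mu_{c+1}+7n\rho_c(\Delta_c+\tau_{c+1}).
\]
\end{proposition}

In this section put $\tau=\tau_{c+1}$ and $\mu=\mu_{c+1}$. Let $\mathcal Z\subseteq\operatorname{Proj}S_{c+2}$ be the union of the supports of all the modules $\Gamma(U_a^{c+2})$. By (G2), the projection $(u:v)$ to $\mathbb P^1$ is defined and injective on $\mathcal Z$. Moreover, for $z\in\mathcal Z$ the form $v(z)u-u(z)v$ is generic among the linear forms vanishing at $z$.

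Fix a nonzero linear form $\pi\in\bar P$. It vanishes at no more than one point $z\in\mathcal Z$. Let $f$ be the largest integer such that $x_1,\dots,x_f$ all vanish at $z$, and put $f=0$ if there is no such point. Call an index $a$ \emph{adapted} to $\pi$ if $a_i\leq\tau$ for all $i>f$.

\begin{lemma}\label{thin}
Let $b=(b',j)$ have length $i\leq f$, and suppose that $j\geq2\tau$. Then the torsion submodule of $(U_b^{c+2})_{(\pi)}$ is generated over $\bar P_{(\pi)}$ by at most $2\mu/j$ elements.
\end{lemma}

\begin{proof}
Put $x=x_i$, $U=U^{c+2}_{(b',\tau)}$ and $s=j-\tau$, so that $U_b^{c+2}(-s)\cong x^sU$. Let $T$ be the stalk at $z$ of the sheaf associated to $\Gamma(U)$. Then $\dim_kT\leq\mu$ by \eqref{Ufacts}.

The $x$-torsion of $U$ lies in $\Gamma(U)$ by Lemma \ref{trunc}, and $x$ vanishes at $z$. So if a germ $x^sw$ is supported at $z$, then $w\in T$. The stalk of $\Gamma(x^sU)$ is therefore $T'=x^sT$, and the number of generators in question is $\dim_kT'/\pi T'$.

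Since $\pi$ is generic among the linear forms vanishing at $z$, this number is at most $\dim_kT'/xT'$. The latter counts the Jordan blocks of $x$ on $T$ of size greater than $s$. There are at most $\mu/s\leq2\mu/j$ of them.
\end{proof}

\begin{lemma}\label{small}
Let $a$ be a nonempty index adapted to $\pi$. Among the forms $\bar\omega_I$ attached to $E_a$ there is one, not divisible by $\pi$, of degree at most
\[
\rho_{c+1}+2n\mu+\rho_c\big((n+1)\Delta_c+2n\tau\big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{greedy} it is enough to bound $\sum_t\nu_t(\pi)$. Only $0\leq t<|a|+\Delta_c$ contribute. Put $s_i=a_1+\dots+a_i$. When $a_i\geq2\tau$, we call the set of $t$ with
\[
s_{i-1}+1+\Delta_c\leq t<s_i
\]
the \emph{$i$th gap}. At most $n(\Delta_c+2\tau)+\Delta_c$ of the contributing $t$ lie in no gap, and each contributes at most $\rho_c$. We show that each gap contributes at most $2\mu$.

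Let $t$ lie in the $i$th gap. Then $i\leq f$, because $a$ is adapted. Put $E'=E_{(a_1,\dots,a_{i-1})^+}$ and $b=(a_1,\dots,a_i)$. There are surjections $E'\to E_a\to E_b$. By \eqref{seqU}, the kernel $K$ of $E'\otimes S_{c+2}\to E_a^{c+2}$ embeds in $U_b^{c+2}(-s_i)$. In particular $K$ vanishes in degrees at most $t$.

Let $H$ be the free summand of $\bar G_0$ spanned by the basis elements of degree at most $t$. The map $H\to E_a^{c+2}$ lifts to $\psi\colon H\to E'\otimes S_{c+2}$. Adding basis elements of degree greater than $t$ completes $\psi$ to a minimal free cover over $\bar P$. The kernel of this cover is generated in degrees at most $\delta_c(E')\leq t$, and in those degrees it agrees with $R$. Hence $\ker\psi=R_{\leq t}$.

The torsion of $R/R_{\leq t}$ lies in $H/R_{\leq t}$, so $\psi$ embeds it in $K$. Over a discrete valuation ring a submodule needs no more generators than the module containing it. Lemma \ref{thin} therefore gives $\nu_t(\pi)\leq2\mu/a_i$. The gap has at most $a_i$ elements, which completes the proof.
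\end{proof}

\begin{proof}[Proof of Proposition \ref{Delta}]
Let $a$ be any nonempty index, and write $Q_a=Q_a^{n,c+2}$. By \eqref{seqQ}, $Q_a(-|a|)$ is a quotient of $\Tor_1^S(E_a,S_{c+2})$. By Lemma \ref{two}(b), $Q_a$ is generated over $\bar P$ in degrees at most $\Delta_c+\rho_{c+1}$.

Given $\pi$, let $a^\pi$ be obtained from $a$ by replacing $a_i$ with $\min(a_i,\tau)$ for $i>f$. This index is adapted to $\pi$. Let $\omega$ be the form which Lemma \ref{small} gives for it. Then $\omega Q_{a^\pi}=0$ by Lemma \ref{two}(b).

Let $Y$ be the kernel of $U_{a^\pi}^{c+2}\to U_a^{c+2}$. It has dimension at most $1$ by Lemma \ref{trunc}. If $a$ has length at most $f$, then $Y=0$. Otherwise $Y$ is killed by a power of $x_{f+1}$. In both cases $\pi$ vanishes at no point of the support of $Y$. By \eqref{Ufacts}, $Y$ is killed by a form $g\in\bar P$ with $\pi\nmid g$ and $\deg g\leq\mu+\Delta_{c+1}+1$.

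Lift an element $\eta\in Q_a$ to $\eta'\in U_{a^\pi}\otimes S_{c+2}$. The image of $\eta'$ in $U_{a^\pi}^{c+2}$ lies in $Y$. So $g\eta'\in Q_{a^\pi}$, and $\omega g\eta=0$. We have shown that for every $\pi$, the module $Q_a$ is killed by a form not divisible by $\pi$ of degree at most
\[
\beta=\Delta_{c+1}+1+\rho_{c+1}+(2n+1)\mu+\rho_c\big((n+1)\Delta_c+2n\tau\big).
\]
These forms have no common factor, so $(u,v)^{2\beta-1}Q_a=0$. Hence $Q_a$ vanishes in degrees at least $\Delta_c+\rho_{c+1}+2\beta-1$. Also $\delta_{c+2}(N)\leq\Delta_c+3\rho_c\Delta_c\leq\Delta_c+2\beta$ by Lemma \ref{two}(c). Lemma \ref{filt} now gives $\Delta_{c+2}\leq\Delta_c+\rho_{c+1}+2\beta$, which implies the stated bound.
\end{proof}

\section{Graded case}

Suppose that $M:_SF$ contains a homogeneous regular sequence $g_1,\dots,g_{n-r}$, defined over $\K$, of degrees $d_1,\dots,d_{n-r}$. The sequence is empty if $r=n$. Put
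\[
c_0=n-r,\qquad\sigma=d_1\cdots d_{n-r}\,m+D,\qquad\kappa=100n^3,\qquad q=3\kappa\sigma .
\]

\begin{lemma}\label{start}
The numbers $\tau_{c_0}$ and $\Delta_{c_0}$ are at most $\sigma$. If $r\geq1$, so are $\rho_{c_0}$ and $\mu_{c_0}$.
\end{lemma}

\begin{proof}
Put $d=d_1\cdots d_{n-r}$. The ring $S/(g_1,\dots,g_{n-r})$ is free of rank $d$ over $P_{c_0}$, with a basis in degrees at most $\sum(d_i-1)\leq d-1$. So every quotient of $N$ has at most $dm$ generators over $P_{c_0}$. This bounds $\tau_{c_0}$, $\rho_{c_0}$ and $\mu_{c_0}$. The module $E_a$ is the quotient of $F/(g_1,\dots,g_{n-r})F$ by an $S$-submodule generated in degrees at most $|a|+1+D$. Hence $\delta_{c_0}(E_a)\leq|a|+D+d$.
\end{proof}

Put $R_c=\rho_c+\mu_c$, $T_c=\Delta_c+\tau_c$ and $\Pi_c=R_c(T_c+\mu_c)$. Proposition \ref{tau} says that $\tau_{c+1}\leq T_c+\mu_c$. For $c\leq n-2$, Propositions \ref{rho}, \ref{mu} and \ref{Delta} then give
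\begin{equation}\label{rec}
\rho_{c+1}\leq4n^2\Pi_c,\qquad\mu_{c+1}\leq10n^2R_cT_c,\qquad T_{c+2}\leq3T_{c+1}+75n^3\Pi_c .
\end{equation}
For the last inequality we used $60n^3+22n^2+14n\leq75n^3$ for $n\geq2$. In particular $\kappa R_{c+1}\leq\kappa^2\Pi_c$.

If $r\geq2$, Lemma \ref{start} and the inequality $\Delta_{c+1}\leq\Delta_c+\rho_{c+1}$ give $T_{c_0+1}\leq4\sigma+24n^2\sigma^2$. So, whenever the subscripts are less than $n$,
\begin{equation}\label{init}
\kappa R_{c_0}\leq q,\qquad\kappa(T_{c_0}+\mu_{c_0})\leq q,\qquad\kappa T_{c_0+1}\leq q^2 .
\end{equation}

\begin{theorem}\label{core}
In this setting the following hold.
\begin{enumerate}
\item[(a)] The reduced Gr\"obner basis $G$ of $M$ for the degree reverse lexicographic order satisfies $\deg(G)\leq q^{\lambda^r}$.
\item[(b)] For every $j\geq0$ we have $\reg(M:_Fx_1^j)\leq q^{\varphi^r}$.
\end{enumerate}
\end{theorem}

\begin{proof}
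(a) Take $p=n$ and $t_i=2\lambda^i$, so that $t_{i+1}=t_i+t_{i-1}+t_{i-2}$. We prove by induction on $i$ that for $c=c_0+i<n$,
\[
\kappa R_c\leq q^{t_i},\qquad\kappa T_c\leq q^{t_{i-1}},\qquad\kappa(T_c+\mu_c)\leq q^{t_{i-1}+t_{i-2}} .
\]
For $i=0$ this follows from \eqref{init}, since $t_{-1}>1$. Assume it up to $i$, with $c+1<n$. Then $\kappa R_{c+1}\leq\kappa^2\Pi_c\leq q^{t_{i+1}}$. The bound $\kappa T_{c+1}\leq q^{t_i}$ is part of \eqref{init} if $i=0$. If $i\geq1$, it follows from \eqref{rec}:
\[
\kappa T_{c+1}\leq3q^{t_{i-1}}+\tfrac34q^{t_i}\leq q^{t_i}.
\]
Finally \eqref{rec} gives $\kappa\mu_{c+1}\leq\frac1{10}q^{t_i+t_{i-1}}$, and the third bound follows.

If $r\geq1$, we conclude that
\[
\kappa\tau_n\leq\kappa(T_{n-1}+\mu_{n-1})\leq q^{t_{r-2}+t_{r-3}}\leq q^{\lambda^r},
\]
because $2(\lambda+1)\leq\lambda^3$. If $r=0$, then $\kappa\tau_n\leq q$ by Lemma \ref{start}. Since $l\leq\sigma$, Lemma \ref{gb} proves (a).

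(b) Take $p=1$ and $t_i=\varphi^{i+2}$, so that $t_{i+1}=t_i+t_{i-1}$. Now $\mu_c$ refers only to the sections of $N$ itself, and it has a better bound. Put
\[
\beta_c=\max\{1,\rho_c(N)\}\cdot\max\{1,\delta_c(N)\}.
\]
By \eqref{chiE} and \eqref{sub}, $\mu_{c+1}\leq\beta_c$. Lemmas \ref{start} and \ref{two} give
\[
4\beta_{c_0}\leq(2\sigma)^2,\qquad4\beta_{c_0+1}\leq(2\sigma)^4,\qquad4\beta_{c+2}\leq(4\beta_{c+1})(4\beta_c).
\]
So for $c=c_0+i<n$ we have $4\beta_c\leq(2\sigma)^{t_i}$ and $\mu_c\leq(2\sigma)^{t_{i-1}}$. As $t_{i-1}\geq\varphi$, it follows that $\kappa\mu_c\leq\frac1{10}q^{t_{i-1}}$.

We claim that $\kappa R_c\leq q^{t_i}$ and $\kappa(T_c+\mu_c)\leq q^{t_{i-1}}$. Both bounds for $i=0$, and the second for $i=1$, follow from \eqref{init}. If the claim holds up to $i$, then $\kappa R_{c+1}\leq\kappa^2\Pi_c\leq q^{t_{i+1}}$. For $i\geq1$ we also get
\[
\kappa(T_{c+1}+\mu_{c+1})\leq3q^{t_{i-1}}+\left(\tfrac34+\tfrac1{10}\right)q^{t_i}\leq q^{t_i}.
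\]
This proves the claim.

Thus $\Omega=q^{\varphi^r}/\kappa$ bounds $\Delta_c$ for $c_0\leq c<n$. It also bounds the top degree of $N_{c_0}$, which is at most $\sigma$. If a linear form $y$ has a kernel of finite length on $V$, then $\reg V=\max\{\reg H^0_\fm(V),\reg V/yV\}$; see \cite[Proposition 20.20]{eisenbud}. With Lemma \ref{one} this gives $\reg N\leq\Omega$ and $\reg E_{(j)}\leq j+\Omega$. By \eqref{seqU}, $\reg U_{(j)}\leq\Omega+1$. Since $U_{(j)}=F/(M:_Fx_1^j)$, we obtain $\reg(M:_Fx_1^j)\leq\Omega+2\leq q^{\varphi^r}$.
\end{proof}

\begin{theorem}\label{graded}
Let $M\subsetneq F$ be a graded submodule generated in degrees at most $D$, with $\dim F/M\leq r\leq n$. Its reduced Gr\"obner basis $G$ for the degree reverse lexicographic order satisfies
\[
\deg(G)\leq\left[300n^3\big((Dm)^{n-r}m+D\big)\right]^{\lambda^{r}}.
\]
\end{theorem}

\begin{proof}
Apply Theorem \ref{core}(a) to the first $n-r$ elements of the regular sequence in Lemma \ref{fitting}(a).
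\end{proof}

\section{Non-graded case}

Theorem \ref{core} assumes nothing about the position of the variables, so it applies when the smallest variable is a homogenizing variable. For $f\in F$, let $f^h\in F[x_0]$ be its homogenization with a new variable $x_0$. Let $M^h$ be the submodule generated by all $f^h$ with $f\in M$.

\begin{theorem}\label{nongraded}
Let $M\subsetneq F$ be any submodule generated in degrees at most $D$. Let $r=\dim F/M$ or $r=n$, and put $q=300(n+1)^3\big((Dm)^{(n-r)^2}m+D\big)$. The reduced Gr\"obner basis $G$ of $M$ for the degree reverse lexicographic order and the homogenization $M^h$ satisfy
\[
\deg(G)\leq q^{\lambda^{r+1}},\qquad\reg(M^h)\leq q^{\varphi^{r+1}}.
\]
\end{theorem}

\begin{proof}
Let $f_1,\dots,f_s$ be generators of $M$ of degree at most $D$. Let $g_1,\dots,g_{n-r}$ be as in Lemma \ref{fitting}(b); no such polynomials are needed when $r=n$. Let $M'$ be generated by the $f_i^h$. Following \cite{MR,liang}, put
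\[
\tilde M=M'+(g_1^h,\dots,g_{n-r}^h)F[x_0].
\]
Then $M'\subseteq\tilde M\subseteq M^h=M':x_0^\infty$, so $M^h=\tilde M:x_0^j$ for large $j$.

The generating degree of the submodule enters the proof of Theorem \ref{core} only through Lemma \ref{start}, and there only modulo the regular sequence. Modulo the $g_i^h$, the module $\tilde M$ is generated in degrees at most $D$. So Theorem \ref{core} applies to $\tilde M$, with $x_0$ as the smallest variable and with $n+1$ and $r+1$ in place of $n$ and $r$. The product of the degrees of the $g_i^h$ is at most $(Dm)^{(n-r)^2}$. Part (b) gives the bound for $\reg(M^h)$.

For homogeneous elements of $F[x_0]$, taking the initial monomial commutes with setting $x_0=1$. Hence a homogeneous Gr\"obner basis of $\tilde M$ dehomogenizes to a Gr\"obner basis of $M$, and part (a) bounds the degrees of the minimal generators of $\ini(M)$. Since the order refines the degree, these are the degrees of the elements of $G$.
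\end{proof}

In particular, taking $m=1$ and $r=n$, every ideal of $\K[x_1,\dots,x_n]$ generated in degrees at most $d$ has a degree reverse lexicographic Gr\"obner basis of degree at most
\[
\left[300(n+1)^3(d+1)\right]^{\lambda^{n+1}}.
\]

\end{document}
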